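\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Tr{\mathrm{Tr}\,}
\def\hZ{\hat Z}
\def\cO{\mathcal O}
\def\cN{\mathcal N}

\title{Open Strings on Arbitrary Systems of Giant Gravitons:\\
the One Loop Hamiltonian and its Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider operators in the $SU(2)$ sector of $\cN=4$ super Yang-Mills theory that describe
giant gravitons with open strings attached. Starting from the one loop dilatation operator, we
derive their lattice Hamiltonian, with a bound on the error, for any fixed number of strings on
any system of $o(N)$ sphere and AdS giants. The giants may have any separation and may coincide.
We obtain the single string hopping amplitudes in closed form at finite $N$, and we diagonalize
the boundary interactions at large $N$ for any number of strings. For a string stretched between
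two sphere giants we locate the onset of the continuum exactly. We then prove that the complete
low lying spectrum of a long string is that of free bosons, with frequencies given explicitly in
terms of the hyperbolic distance between the giants. A string attached to an AdS giant has no
ground state and no isolated energy level.
\end{abstract}

\section{Introduction}

Giant gravitons \cite{MST} are D3-branes in AdS$_5\times$S$^5$ whose gauge theory description is
known exactly: they are Schur polynomials in one complex Higgs field $Z$ \cite{BBNS,CJR}. Open
strings are attached by inserting words made of $Z$ and a second field $Y$ \cite{BBFH,I}. These
operators allow D-brane dynamics to be extracted from the gauge theory. They contain $O(N)$
fields, so their anomalous dimensions can not be found by summing planar diagrams.

Berenstein, Correa and V\'azquez \cite{BCV1,BCV2} showed that a string on a single sphere giant
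is described at one loop by a chain of Cuntz oscillators with sources at its ends. De Mello Koch,
Smolic and Smolic \cite{II} derived the corresponding Hamiltonian for one string on a bound state
of sphere or AdS giants. They evaluated the boundary interactions for up to four giants and read
off the general pattern for well separated giants. Their method was extended to several strings
in \cite{III}, where two strings on two or three sphere giants are worked out. In both papers
several classes of contractions are dropped on the basis of large $N$ counting. The resulting
Hamiltonians let string endpoints jump between giants, and their spectrum was left open. Later
work diagonalized the motion of the branes when they are far apart \cite{GGO,DC,magnons}, or when
they are described by collective coordinates and separated by an orbifold \cite{B,BD}. See also
\cite{CKK} for bound states of two giants.

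Little is known about the spectrum even when the branes are held fixed. The ground state of a
stretched string was found in \cite{BD}, and states with widely separated magnons in
\cite{magnons}. For a string on one giant, \cite{BCV2} found continuous bands and gave numerical
evidence for a plane wave spectrum below them. The boundary Yang-Baxter equation fails for
non-maximal giants \cite{magnons} (see also \cite{CTZ}), and the excited levels have not been
computed \cite{Dz}.

In this article we derive the Hamiltonian for a general system of giants and strings, and
determine its low lying spectrum. There are three main results.
\begin{enumerate}
\item The dilatation operator reduces to the lattice Hamiltonian (\ref{H}), for any fixed number
of strings and for Young diagrams with $o(N^2)$ boxes and rows of length $O(N)$. All contractions
are accounted for. For finitely many giants the error is $O(N^{-1/2})$. For one string, the exact
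formula (\ref{hop}) gives every hopping amplitude.
\item The boundary interactions can be diagonalized at any separation of the giants. The
Hamiltonian splits into independent chains, each stretched between two points $\xi,\xi'$ of the
LLM plane \cite{LLM}.
\item For sphere giants, and a string with $L\to\infty$ sites, the excitation energies multiplied
by $(L+1)^2$ converge, with multiplicity, to those of free bosons with frequencies
\begin{equation}
\omega_i=\Delta\left(1+\frac{\pi^2i^2}{\rho^2}\right),\qquad i=1,2,\dots,
\label{omega}
\end{equation}
\begin{equation}
\Delta=|\xi-\xi'|^2-(\mathrm{Im}\,\bar\xi\xi')^2,\qquad
\tanh\rho=\frac{\sqrt\Delta}{1-\mathrm{Re}\,\bar\xi\xi'} .
\label{rho}
\end{equation}
\end{enumerate}

In section 2 we define the operators and the limit that we take. In section 3 we derive the
Hamiltonian and diagonalize its boundary interactions. Section 4 treats strings of finite length,
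including the instability of AdS giants conjectured in \cite{II}. Section 5 treats long strings,
and section 6 contains our conclusions. The algebraic identities and the longest estimate are
proved in the appendices.

\section{Operators for Excited Giants}

In this section we write the operators of \cite{BBFH,I} in a form that does not refer to a basis
of brane states. We then specify the large $N$ limit and rewrite the dilatation operator in the
same language. The gauge group is $U(N)$.

\subsection{Brane States and String Words}

Let $\mathcal F$ be the space of polynomials in the entries of $Z$. We normalize the free two
point function so that the adjoint of multiplication by $Z_{ij}$ is $N^{-1}\partial_{ij}$, where
$\partial_{ij}=\partial/\partial Z_{ij}$. We do the same for $Y$. The space $\mathcal F$ is an
orthogonal sum of sectors $V_R\otimes V_R^*$, labeled by Young diagrams $R$ with at most $N$
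rows. The content of a box is its column number minus its row number.

Give $\mathrm{Mat}_N$ the inner product $\Tr A^\dagger B$ and consider
$\mathcal F\otimes\mathrm{Mat}_N^{\otimes k}$. We call each matrix factor a \emph{slot}. Its row
index is its \emph{left leg} and its column index is its \emph{right leg}. The gauge invariant
subspace is denoted $\mathcal B_k$, and its elements $F$ are called brane states.

String $s$ is described by the word $W_s=YZ^{n_{s,1}}Y\cdots Z^{n_{s,L_s}}Y$. We regard the
exponents as the occupation numbers of a chain with $L_s$ sites. Each site carries a Cuntz
oscillator, $a^\dagger|n\rangle=|n+1\rangle$, so that $aa^\dagger=1$ and
$a^\dagger a=1-|0\rangle\langle0|$. The gauge theory operators are
\begin{equation}
\cO(F\otimes|\{n\}\rangle)=N^{k/2}\,\Tr\big(F\;W_1\otimes\cdots\otimes W_k\big).
\label{op}
\end{equation}

For each leg $p$, let $\hZ_p$ multiply the slot of $p$ by the matrix $Z$, from the left if $p$ is
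a left leg and from the right otherwise. As shown in appendix A,
\begin{equation}
\hZ_p^\dagger\hZ_p=1+\frac{X_p}{N},
\label{JM}
\end{equation}
where $X_p$ is the sum of the transpositions of the leg $p$ with each of the $Z$s. This is a
Jucys-Murphy element \cite{OV}. It preserves the sector $R$, where its eigenvalues are the
contents of the boxes that can be added to $R$.

The restricted Schur polynomials of \cite{BBFH,I} have the form (\ref{op}). They are labeled by a
diagram $R$ for the $Z$s together with $k$ further boxes, and each string endpoint $p$ is
assigned to one of these boxes. The content $x_p$ of that box is the eigenvalue of $X_p$ plus at
most $k-1$ transpositions of $p$ with other legs. Hence their brane states obey
\begin{equation}
\|(X_p-x_p)F\|\le(k-1)\|F\| .
\label{RS}
\end{equation}

\subsection{Parameter Scaling}

We take $N\to\infty$ with $k$ and the $L_s$ fixed, and with bounded occupation numbers. Brane
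states depend on $N$ and have bounded norm. They are supported on diagrams with at most $K$
boxes, of which at most $cN$ lie in the first row. Here $c$ is fixed, and we assume that
\begin{equation}
\epsilon\equiv\frac{\sqrt{K+N}}{N}\to0 .
\end{equation}
This allows $o(N)$ giants of either type. For finitely many giants, $\epsilon=O(N^{-1/2})$.

The symbol $O(\epsilon)$ denotes a number, vector or operator whose norm is at most $C\epsilon$,
with $C$ independent of $N$. Operators are always restricted to the diagrams just described,
changed by a bounded number of boxes. By (\ref{JM}), $\hZ_p$ and $\hZ_p^\dagger$ are then bounded
uniformly in $N$.

We call $F$ \emph{attached} if there are numbers $w_p$, which may depend on $N$ but stay bounded
and bounded away from $1$, such that
\begin{equation}
(\hZ_p^\dagger\hZ_p-w_p)F=O(\epsilon)\qquad\text{for every leg }p.
\label{attached}
\end{equation}
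By (\ref{RS}), a normalized restricted Schur polynomial is attached, with $w_p=1+x_p/N$, whenever
its endpoints sit at the ends of columns or rows whose length is of order $N$. Sphere giants have
$w_p<1$ and AdS giants have $w_p>1$. We make no assumption about the differences between the
lengths of the rows or columns.

\subsection{The Dilatation Operator}

We measure anomalous dimensions in units of $g_{YM}^2N/8\pi^2$. The one loop dilatation operator
of the $SU(2)$ sector, exact in $N$, is then \cite{BKS}
\begin{equation}
D=N\sum_{ij}[Z,Y]_{ij}\,\big([Z,Y]_{ij}\big)^\dagger .
\end{equation}
An operator with $m$ $Y$s can be written as $O[\Phi]=N^{m/2}\Tr(\Phi\,Y^{\otimes m})$ with
$\Phi\in\mathcal B_m$. Contracting the $Y$s gives
\begin{equation}
\langle O[\Phi],O[\Phi']\rangle=\sum_{\sigma\in S_m}\langle\Phi,\sigma\Phi'\rangle ,
\label{Ywick}
\end{equation}
where $\sigma$ permutes the slots. In appendix A we show that
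\begin{equation}
D\,O[\Phi]=O\Big[\sum_{\text{slots}}(\hZ_{\rm left}-\hZ_{\rm right})
(\hZ_{\rm left}-\hZ_{\rm right})^\dagger\,\Phi\Big].
\label{Dslots}
\end{equation}
Both formulas are exact.

\section{Boundary Interactions}

By (\ref{Dslots}), the mixing problem is determined by the algebra of the $\hZ_p$. We first
describe this algebra and use it to obtain the hop off amplitudes of a single string. We then
derive the Hamiltonian for any number of strings, and finally diagonalize its boundary
interactions.

\subsection{The Algebra of Endpoints}

If $p$ and $q$ are both left legs or both right legs, let $(pq)$ exchange them. If they are of
opposite type, let $\iota_{pq}=N^{-1/2}\delta_{i_pi_q}$ be the normalized singlet of the two
indices, and let $e_{pq}$ be the projector onto it. The following identities are derived in
appendix A:
\begin{equation}
[\hZ_p,\hZ_q]=0,\qquad \hZ_pe_{pq}=\hZ_qe_{pq},
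\label{r1}
\end{equation}
\begin{equation}
[\hZ_p^\dagger,\hZ_q]=
\begin{cases}N^{-1}(pq)&p\ne q\text{ of the same type},\\
e_{pq}&p,q\text{ of opposite type},\end{cases}
\label{r2}
\end{equation}
\begin{equation}
\hZ_p^\dagger e_{pq}=O(\epsilon),\qquad e_{pq}\hZ_p=O(\epsilon).
\label{r3}
\end{equation}
On gauge invariant states we also have, for $t=1,2,\dots$,
\begin{equation}
[\hZ_p^\dagger,\hZ_p]=\sum_{q\text{ opposite}}e_{pq}-\frac1N\sum_{q\ne p\text{ same}}(pq),
\qquad
\sum_{p\text{ left}}\hZ_p^{\,t}=\sum_{q\text{ right}}\hZ_q^{\,t}.
\label{gauss}
\end{equation}

These identities have two consequences for an attached state $F$. First, (\ref{r2})--(\ref{gauss})
give
\[
[\hZ_p^\dagger\hZ_p,\hZ_q]=[\hZ_p^\dagger,\hZ_q]\hZ_p=O(\epsilon)
\]
for all $p$ and $q$. Together with its adjoint, this shows that $\hZ_qF$ and $\hZ_q^\dagger F$
are attached, with the same $w_p$.

Second, (\ref{r1}) and (\ref{r2}) give
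$\hZ_p^\dagger\hZ_pe_{pq}=\hZ_p^\dagger\hZ_qe_{pq}=e_{pq}+\hZ_q\hZ_p^\dagger e_{pq}$. Taking the
adjoint and using (\ref{r3}), we find $e_{pq}(\hZ_p^\dagger\hZ_p-1)=O(\epsilon)$. Apply this to
$F$ and divide by $w_p-1$. We obtain
\begin{equation}
e_{pq}F=O(\epsilon),\qquad\text{and therefore}\qquad
[\hZ_p^\dagger,\hZ_{p'}]F=O(\epsilon)\quad\text{for all }p,p'.
\label{normal}
\end{equation}

\subsection{Hop Off Amplitudes for any Young Diagram}

When a $Z$ hops off a string, the word $W$ is replaced by $ZW$ or $WZ$. In (\ref{op}) this is the
action of one of the $\hZ_p$ on $F$. For a single string, (\ref{gauss}) says that both ends give
the same operator $\hZ$.

The space $\mathcal B_1$ has an orthonormal basis $|R;x\rangle$, where $x$ is the content of the
box, added to $R$, that holds the string. Let $x$ run over the contents of the boxes that can be
added to $R$, and $y$ over the contents of those that can be removed. Following Kerov
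\cite{Kerov}, define
\begin{equation}
G(t)=\frac{\prod_y(t-y)}{\prod_x(t-x)}=\sum_x\frac{\mu_x}{t-x},\qquad \nu_y=-\frac1{G'(y)} .
\end{equation}
We prove in appendix A that, for every $R$ and every $N$,
\begin{equation}
\hZ\,|R-y;y\rangle=\sum_x\sqrt{1+\frac xN}\;\frac{\sqrt{\mu_x\nu_y}}{x-y}\;|R;x\rangle .
\label{hop}
\end{equation}
This replaces the case by case inversion of the hopping identity of \cite{II}. No closed string
term has been dropped.

For a single column of length $b$, the amplitude to stay on the column is
$-\sqrt{1-b/N}\sqrt{b/(b+1)}$. The amplitude to move to the first row is $\sqrt{(1+1/N)/(b+1)}$.
As a second example, take three columns of lengths $b=b_0+b_1+b_2$, $b_0+b_1$ and $b_0$. The
amplitude to stay on the first column is
\[
-\sqrt{1-\frac bN}\;
\frac{\sqrt{b_2(b_2+2)(b_1+b_2+1)(b_1+b_2+3)}}{(b_2+1)(b_1+b_2+2)}\;\sqrt{\frac{b+2}{b+3}} .
\]
At large $b$ this reproduces the coefficient $A_s$ in appendix B of \cite{II}.

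\subsection{The Large $N$ Hamiltonian}

The operator (\ref{op}) contains $m=\sum_s(L_s+1)$ $Y$s, so it has $2m$ legs. Of these, $2k$
belong to $F$. The others are joined in pairs by the matrices $Z^{n_{s,l}}$. We call such a pair
a \emph{link}. Thus $\cO(\psi)=O[T\psi]$, where
\begin{equation}
T(F\otimes|\{n\}\rangle)=\prod_{\text{links }(p,q)}\hZ_q^{\,n_{pq}}
\Big(F\otimes\bigotimes_{\text{links }(p,q)}\iota_{pq}\Big).
\end{equation}
By (\ref{r1}), the $\hZ$s of a link may be placed on either of its legs.

For a leg $p$ in a link, let $a_p$ be the Cuntz oscillator of that site. For a leg of $F$, let
$a_p$ be $\hZ_p^\dagger$ acting on $\mathcal B_k$. We claim that
\begin{equation}
\hZ_pT=Ta_p^\dagger,\qquad \hZ_p^\dagger T=Ta_p+O(\epsilon).
\label{inter}
\end{equation}
The first relation is immediate. For the second, consider any link that does not contain $p$, and
place its $\hZ$s on the leg of the same type as $p$. By (\ref{r2}), $\hZ_p^\dagger$ commutes with
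them up to $O(1/N)$. This proves the claim when $p$ is a leg of $F$. If $p$ belongs to a link
$(p,q)$ with occupation number $n$, it remains to evaluate
\[
\hZ_p^\dagger\hZ_q^{\,n}e_{pq}=\hZ_q^{\,n}\hZ_p^\dagger e_{pq}
+\sum_{t=0}^{n-1}\hZ_q^{\,n-1-t}e_{pq}\hZ_q^{\,t}e_{pq}.
\]
By (\ref{r3}), every term is $O(\epsilon)$ except the one with $t=0$. That term lowers $n$ by one,
and is absent when $n=0$. This proves (\ref{inter}).

Next we compute the two point function (\ref{Ywick}). Use (\ref{inter}) to move the $\hZ$s on the
links of the bra onto the ket, and then to move any remaining ones back. This gives
$\langle T\psi,T\psi'\rangle=\langle\psi,\psi'\rangle+O(\epsilon)$. It also evaluates the terms in
which $\sigma$ maps the set of links to itself, since such a $\sigma$ permutes whole strings of
equal length.

For any other $\sigma$, some link $(p,q)$ of $T\psi$ is not a link of $\sigma T\psi'$. Move its
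$\hZ$s onto the ket. The overlap is then bounded by a constant times
$\|e_{pq}\sigma T\psi''\|+O(\epsilon)$, where the brane state $F''$ of $\psi''$ is attached if
that of $\psi'$ is. Every link of the ket has a leg other than $p$ and $q$, on which we place its
$\hZ$s. They then commute with $e_{pq}$. If $p$ or $q$ belongs to a link of the ket, the result
is $O(1/N)$, because $\|e_{pq}e_{pq'}\|=1/N$ for $q'\neq q$. If both are legs of $F''$, the result
is $O(\epsilon)$ by (\ref{normal}).

Inserting (\ref{inter}) into (\ref{Dslots}), we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $a_{s,0}$ and $a_{s,L_s+1}$ be the operators
$\hZ_p^\dagger$ for the two legs of $F$ on which string $s$ ends, and set}
\begin{equation}
H=\sum_{s=1}^k\sum_{l=0}^{L_s}(a_{s,l+1}-a_{s,l})^\dagger(a_{s,l+1}-a_{s,l}).
\label{H}
\end{equation}
\emph{If $\psi$ and $\psi'$ are finite sums of states $F\otimes|\{n\}\rangle$ with $F$ attached,
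then}
\begin{equation}
D\,\cO(\psi)=\cO(H\psi)+O(\epsilon),\qquad
\langle\cO(\psi),\cO(\psi')\rangle=\sum_\pi\langle\psi,\pi\psi'\rangle+O(\epsilon),
\label{main1}
\end{equation}
\emph{where $\pi$ runs over the permutations of strings of equal length.}
\medskip

The terms $-\hZ_pa_{s,1}$, $-a_{s,1}^\dagger\hZ_p^\dagger$ and $\hZ_p\hZ_p^\dagger$ in (\ref{H})
are the hop off, hop on and kissing interactions of \cite{II}. The error terms include string
splitting and joining, closed string emission, and contractions between the $Z$s of the strings
and those of the giants.

Since $H$ preserves the class of states in Result 1, (\ref{main1}) can be iterated:
\begin{equation}
\langle\cO(\psi),D^t\cO(\psi')\rangle=\sum_\pi\langle\psi,H^t\pi\psi'\rangle+O(\epsilon).
\label{moments}
\end{equation}
The sum over $\pi$ only restricts $H$ to states that are symmetric in identical strings.

\subsection{Diagonalizing the Boundary Interactions}

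In the Young diagram basis, an endpoint jumps between giants with an amplitude that falls off as
$1/(x-y)$. However, (\ref{r1}) and (\ref{normal}) show that all the boundary operators and their
adjoints commute at large $N$. They can therefore be diagonalized together.

To make this precise, let $F$ be attached and normalized. Pass to a subsequence of $N$ along
which the $w_p$ converge, as do the expectation values in $F$ of all monomials in the $\hZ_p$ and
$\hZ_p^\dagger$. The limit is a positive functional. By (\ref{normal}) it does not depend on the
order of the factors, and by (\ref{attached}) we may replace $\hZ_p^\dagger\hZ_p$ by $w_p$. By
Bochner's theorem it is given by a probability measure $\mathbb P$ on the torus $|\xi_p|^2=w_p$,
with $\hZ_p^\dagger$ replaced by $\xi_p$.

Write $\xi_s$ and $\xi_s'$ for the variables at the two ends of string $s$. The second identity
in (\ref{gauss}) gives $\sum_s\xi_s^t=\sum_s\xi_s'^{\,t}$ for all $t$ on the support of
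$\mathbb P$, so the two lists agree up to order. Expanding $H^t$ now gives the following.

\medskip\noindent\textbf{Result 2.} \emph{Define the chain with fixed ends}
\begin{equation}
h_L(\xi,\xi')=\sum_{l=0}^{L}(a_{l+1}-a_l)^\dagger(a_{l+1}-a_l),\qquad a_0=\xi,\quad a_{L+1}=\xi'.
\label{h}
\end{equation}
\emph{For every string state $\chi$ with bounded occupation numbers and every $t$, along the
subsequence,}
\begin{equation}
\langle F\otimes\chi,H^t\,F\otimes\chi\rangle\to\int d\mathbb P\,
\Big\langle\chi,\Big(\sum_sh_{L_s}(\xi_s,\xi_s')\Big)^t\chi\Big\rangle .
\label{main2}
\end{equation}
\emph{On the support of $\mathbb P$, $(\xi'_1,\dots,\xi'_k)$ is a permutation of
$(\xi_1,\dots,\xi_k)$.}
\medskip

The last statement is the Gauss law on the branes: as many strings leave each point as arrive at
it. The right side of (\ref{main2}) is the $t$th moment of a measure with compact support, so the
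spectral measures converge weakly. By (\ref{moments}), this is also a statement about the
spectral measures of $D$.

For a single string, $\xi=\xi'$. The phase of $\xi$ is removed by rotating the phases of the
$a_l$, which does not affect expectation values in an occupation number state. For such a state,
the spectral measure of $D$ therefore tends to that of $h_L(\alpha,\alpha)$, where $\alpha=\sqrt w$.
In particular, every point in the spectrum of $h_L(\alpha,\alpha)$ is a limit of anomalous
dimensions. This holds however many other giants are present and however close they are. The
$1/r$ interactions found in \cite{II} change the eigenstates, but not the energies.

Now take two strings stretched in opposite directions between giants with limiting weights
$w\ne w'$, and let $F$ lie in a definite sector $R$. Then $F$ is an eigenstate of the number of
boxes and of the sum $\kappa$ of their contents. By appendix A,
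$[\kappa,\hZ_p]=\hZ_pX_p$, so $\hZ_p$ changes $\kappa/N$ by $w_p-1+O(\epsilon)$. A monomial can
have a nonzero limiting expectation value only if it conserves both quantities. For $w\ne w'$
this forces it to be independent of the phases of both giants. Thus $\mathbb P$ is uniform in the
two phases, and every relative angle between $\xi$ and $\xi'$ occurs.

\section{Strings of Finite Length}

The problem has been reduced to the spectrum of the bounded operator $h=h_L(\xi,\xi')$. In this
section $L\ge1$ is arbitrary, and we write $M=L+1$. By the continuum we mean the essential
spectrum. We use the coherent states $|z\rangle=\sqrt{1-|z|^2}\sum_nz^n|n\rangle$ with $|z|<1$,
which obey $a|z\rangle=z|z\rangle$. When $z$ tends radially to a point $u$ of the unit circle,
$|z\rangle$ tends weakly to zero and $\|(a^\dagger-\bar u)|z\rangle\|^2=2(1-|z|)\to0$.

\subsection{Sphere Giants}

Suppose that $r=\max(|\xi|,|\xi'|)<1$. Set $z_l=\xi+l(\xi'-\xi)/M$ and $c_l=a_l-z_l$, so that
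$c_0=c_M=0$. The terms of $h$ that are linear in the $c_l$ telescope, leaving
\begin{equation}
h=E_0+\sum_{l=0}^L(c_{l+1}-c_l)^\dagger(c_{l+1}-c_l),\qquad E_0=\frac{|\xi-\xi'|^2}{M}.
\label{shifted}
\end{equation}
The ground state is $\bigotimes_l|z_l\rangle$, as found in \cite{BD}. Continuous bands above it
were found for $\xi=\xi'$ in \cite{BCV2}. We will show that the continuum begins exactly at
\begin{equation}
E_c=E_0+\min_{1\le l\le L}\gamma_l,\qquad \gamma_l=\frac{M\,(1-|z_l|)^2}{l\,(M-l)} .
\label{threshold}
\end{equation}
Recall that $E_c$ is the smallest value of $\liminf\langle h\rangle$ over sequences of unit
vectors that tend weakly to zero.

For the upper bound, take a product of coherent states whose parameters run linearly from $\xi$
to a point $z$ at site $l$, and then linearly to $\xi'$. Its energy is
\[
\frac{|z-\xi|^2}{l}+\frac{|\xi'-z|^2}{M-l}=E_0+\frac{M|z-z_l|^2}{l(M-l)} .
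\]
Letting $z$ tend to a point of the unit circle nearest to $z_l$ gives $E_c\le E_0+\gamma_l$.

For the lower bound, write $c_l$ as a telescoping sum starting from either end of the string. The
Cauchy-Schwarz inequality gives
\[
h-E_0\ge\Big(\frac1l+\frac1{M-l}\Big)c_l^\dagger c_l .
\]
If $\psi$ has no component with $n_l=0$, then $\|a_l\psi\|=\|\psi\|$, so
$\|c_l\psi\|\ge(1-|z_l|)\|\psi\|$. Hence $h\ge E_0+\gamma_l$ on such states.

We now localize, as in the proof of the HVZ theorem \cite{CFKS}. Choose functions
$\theta_0,\dots,\theta_L$ of $(n_1,\dots,n_L)/\Lambda$ with bounded gradients and
$\sum\theta_l^2=1$, such that $\theta_0$ has compact support and $\theta_l$ vanishes at $n_l=0$
for $l\ge1$. Since $h$ changes each $n_l$ by at most one,
$h=\sum_l\theta_lh\theta_l+O(\Lambda^{-2})$. The operator $\theta_0$ has finite rank, so it does
not contribute on a sequence that tends weakly to zero. Thus
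$E_c\ge E_0+\min_l\gamma_l-O(\Lambda^{-2})$ for every $\Lambda$, which proves (\ref{threshold}).

The continuum therefore starts at the least energy needed to pull one point of the string to the
edge of the LLM droplet. Note that $E_c-E_0\ge4(1-r)^2/M$. For the single site model of
\cite{II} the gap is $2(1-\alpha)^2$. The numerical study in \cite{II} found levels inside this
gap once back reaction was included. By Result 2, any closed interval inside the gap carries
vanishing weight as $N\to\infty$, in operators with bounded occupation number.

\subsection{AdS Giants}

For a single string on an AdS giant we may take $\xi=\xi'=\alpha>1$. Since $\|a_l\|=1$, the two
boundary terms give $h\ge2(\alpha-1)^2$. A state attaining this bound would obey $a_1\psi=\psi$,
which has no normalizable solution.

For $u_1,\dots,u_L$ on the unit circle and $u_0=u_M=\alpha$, let $S(u)=\sum_l|u_{l+1}-u_l|^2$.
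Products of coherent states with parameters tending to the $u_l$ show that every value of $S$
lies in the continuum. These values fill an interval that contains $2(\alpha-1)^2$, the value at
$u_l=1$. Moreover $h\le\max S$. Indeed, replacing each $a_l^\dagger a_l$ with $1\le l\le L$ by
$1$ can only increase $h$, and it turns $h$ into the compression to non-negative Fourier modes of
multiplication by $S$. Consequently
\begin{equation}
\mathrm{spec}\;h_L(\alpha,\alpha)=\big[\,2(\alpha-1)^2,\ \max S\,\big] .
\end{equation}
For every $L\ge1$ there is thus no ground state and no isolated level. This establishes a precise
form of the instability conjectured in \cite{II}. It agrees with the semiclassical observation
that strings which reach the edge of the droplet carry infinite charge \cite{BH}. Our argument
does not exclude eigenvalues embedded in the continuum.

\section{The Long String Limit}

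We return to sphere giants and let $L\to\infty$ with $\xi$ and $\xi'$ fixed. Let
$E_0\le E_1\le\cdots$ be the min-max values of $h$. Those below $E_c$ are its eigenvalues,
counted with multiplicity. We first solve a normal mode problem. We then bound $E_j$ from above
and below, and interpret the result.

\subsection{Normal Modes}

Let $q(\sigma)=1-|\xi+\sigma(\xi'-\xi)|^2$, and consider
\begin{equation}
-q^2\,\partial_\sigma^2g=\omega g,\qquad g(0)=g(1)=0 .
\label{SL}
\end{equation}
The function $q$ is a positive quadratic polynomial on $[0,1]$, with
$(\partial_\sigma q)^2-2q\,\partial_\sigma^2q=4\Delta$ and $\Delta$ given by (\ref{rho}). Put
$g=\sqrt q\,v$ and $ds=d\sigma/q$. Then (\ref{SL}) becomes $-\partial_s^2v+\Delta v=\omega v$, on
an interval of length
\[
\int_0^1\frac{d\sigma}{q}=\frac1{\sqrt\Delta}\,
\mathrm{artanh}\frac{\sqrt\Delta}{1-\mathrm{Re}\,\bar\xi\xi'}=\frac{\rho}{\sqrt\Delta} .
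\]
The eigenvalues are therefore the $\omega_i$ of (\ref{omega}). For $\xi=\xi'$, (\ref{omega}) is
to be read as its limit $\omega_i=\pi^2i^2(1-|\xi|^2)^2$.

Choose real eigenfunctions $g_i$ such that the $f_i=g_i/q$ form an orthonormal basis of
$L^2[0,1]$. Then $\int\partial_\sigma g_i\,\partial_\sigma g_{i'}=\omega_i\delta_{ii'}$. Let
$0=\Omega_0<\Omega_1\le\Omega_2\le\cdots$ be the eigenvalues, with multiplicity, of the free boson
Hamiltonian
\begin{equation}
H_0=\sum_{i\ge1}\omega_i\,\beta_i^\dagger\beta_i,\qquad
[\beta_i,\beta_{i'}^\dagger]=\delta_{ii'} .
\end{equation}

\subsection{Construction of the Excited States}

Set $\sigma_l=l/M$ and $q_l=q(\sigma_l)=1-|z_l|^2$. At site $l$ define
\[
B_l=(a_l^\dagger-\bar z_l)(1-z_la_l^\dagger)^{-1},\qquad |n)=B_l^n|z_l\rangle .
\]
If $|n\rangle$ is identified with the $n$th power of a complex variable, $B_l$ is multiplication
by a Blaschke factor on the Hardy space of the disc. The states $|n)$ are therefore an
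orthonormal basis, on which $B_l^\dagger$ acts as a Cuntz lowering operator. Solving for $a_l$
gives
\begin{equation}
c_l=q_l\,B_l^\dagger\,(1+\bar z_lB_l^\dagger)^{-1}.
\label{cB}
\end{equation}

For finitely many complex numbers $\tau_i$, put $f=\sum\tau_if_i$ and $g=qf$, and define
\[
|\tau\rangle=\bigotimes_{l=1}^L\sum_{n\ge0}t_l^n\,|n),\qquad t_l=\frac{f(\sigma_l)}{\sqrt M} .
\]
By (\ref{cB}), this is an eigenvector of $c_l$ with eigenvalue
$\zeta_l=g(\sigma_l)/(\sqrt M+\bar z_lf(\sigma_l))$, which vanishes at $l=0$ and $l=M$. Using
(\ref{shifted}), we find as $M\to\infty$ that
\begin{align*}
\langle\tau'|\tau\rangle&=\prod_l(1-\bar t'_lt_l)^{-1}\to e^{\sum\bar\tau'_i\tau_i},\\
M^2\langle\tau'|h-E_0|\tau\rangle
&=M^2\sum_l(\bar\zeta'_{l+1}-\bar\zeta'_l)(\zeta_{l+1}-\zeta_l)\,\langle\tau'|\tau\rangle
\to\Big(\sum_i\omega_i\bar\tau'_i\tau_i\Big)e^{\sum\bar\tau'_i\tau_i}.
\end{align*}
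Both expressions are holomorphic in $\tau$ and $\bar\tau'$ and converge uniformly on compact
sets, so their Taylor coefficients converge. Take any finite set of the vectors
\[
\prod_i\frac{1}{\sqrt{m_i!}}\Big(\frac{\partial}{\partial\tau_i}\Big)^{m_i}
|\tau\rangle\Big|_{\tau=0} .
\]
Their Gram matrix tends to the identity, and their matrix of $M^2(h-E_0)$ tends to the diagonal
matrix with entries $\sum_im_i\omega_i$. The min-max principle gives
\begin{equation}
\limsup_{M\to\infty}M^2(E_j-E_0)\le\Omega_j .
\label{upper}
\end{equation}
By (\ref{threshold}), $E_j<E_c$ for large $M$, so $E_j$ is an eigenvalue.

We must still show that there are no other low lying states. This is done in appendix B, where we
prove that $\liminf M^2(E_j-E_0)\ge\Omega_j$. Together, the two bounds give the following.

\medskip\noindent\textbf{Result 3.} \emph{Let $|\xi|,|\xi'|<1$ and fix $j$. For large $L$, $E_j$
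is an isolated eigenvalue of $h_L(\xi,\xi')$, and}
\begin{equation}
E_j=\frac{|\xi-\xi'|^2}{L+1}+\frac{\Omega_j+o(1)}{(L+1)^2}.
\label{main3}
\end{equation}
\emph{The $\Omega_j$ are the finite sums $\sum_im_i\omega_i$ with integers $m_i\ge0$, listed in
increasing order with multiplicity, and the $\omega_i$ are given by (\ref{omega}).}

\subsection{Interpretation}

For $\xi=\xi'=\alpha$, the excitation energies are sums of $\pi^2i^2(1-\alpha^2)^2/L^2$. This is
the spectrum obtained in \cite{BCV2} by quantizing the string in a plane wave limit. Result 3
proves that the Cuntz chain has this spectrum, including all multi-oscillator states. By Result 2
the same holds for a string on any sphere giant in a bound state.

For a stretched string, $\rho$ is the distance between $\xi$ and $\xi'$ when the droplet is viewed
as the Klein model of the hyperbolic plane. The geodesics of this model are straight chords, and
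the ground state lies along one of them. Its fluctuations are those of a field of constant mass
on that geodesic.

There is a simple consistency check. Let both giants approach the edge of the droplet, separated
by an angle $\varphi$. Then $\rho\to\infty$, and the frequencies condense into a continuum that
starts at $\Delta=4\sin^4(\varphi/2)$. The finite length formula (\ref{threshold}) gives the same
value, since $M^2\gamma_1\to(1-\cos\varphi)^2$ when $|\xi|=|\xi'|=1$.

\section{Conclusions}

We have derived the one loop Hamiltonian of an excited system of giant gravitons from the algebra
of the operators that multiply a string endpoint by $Z$. This algebra does not depend on the
shape of the Young diagram, so one argument covers any number of strings and giants at any
separation. It also shows that the boundary interactions commute at large $N$, which reduces the
Hamiltonian to strings stretched between fixed points of the LLM plane. For sphere giants we
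found the onset of the continuum at every length and all the low lying levels of a long string.
Integrability was not used.

Our estimates take $N\to\infty$ at fixed string length, and $L\to\infty$ afterwards. We have not
shown that they are uniform in the regime $L\sim\sqrt N$ considered in \cite{II}. It would be
useful to establish this, and to decide whether a string on an AdS giant has embedded
eigenvalues. Another natural problem is to reproduce (\ref{omega}) from the string sigma model at
finite $\lambda/L^2$, which would predict its higher loop corrections.

\appendix

\section{Endpoint Identities}

In this appendix we derive the exact identities used in sections 2 and 3. Repeated indices are
summed. We treat left legs; right legs follow by transposition.

\subsection{Commutators and the Gauss Law}

Let $E^{(p)}_{ij}$ multiply the slot of $p$ by a matrix unit, from the side of $p$. Then
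\[
\hZ_p=Z_{ij}E^{(p)}_{ij},\qquad \hZ_p^\dagger=N^{-1}\partial_{ij}E^{(p)}_{ji},
\]
and (\ref{r1}) is immediate. For $p\ne q$ we have
$[\hZ_p^\dagger,\hZ_q]=N^{-1}E^{(p)}_{ji}E^{(q)}_{ij}$, which is (\ref{r2}). Displaying only the
index of the leg $p$,
\[
(\hZ_p^\dagger\hZ_p\Phi)_j=\Phi_j+N^{-1}Z_{il}\partial_{ij}\Phi_l,\qquad
(\hZ_p\hZ_p^\dagger\Phi)_l=N^{-1}Z_{lj}\partial_{ij}\Phi_i .
\]
The operator $(X_p\Phi)_j=Z_{il}\partial_{ij}\Phi_l$ exchanges the index of the leg with the
column index of each $Z$ in turn. This is (\ref{JM}).

If $v$ has degree $n$ in $Z$ and carries the legs other than $p$ and $q$, then
\[
\|\hZ_p^\dagger(v\otimes\iota_{pq})\|^2=N^{-3}\sum_{ij}\|\partial_{ij}v\|^2=\frac n{N^2}\|v\|^2 .
\]
This and its adjoint give (\ref{r3}).

Gauge invariance says that the derivative of $F$ in the direction $[A,Z]$ equals the sum over
slots of the commutators $[A,F]$, for every matrix $A$ and at every point $Z$. Choosing $A=Z^t$
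gives the second identity in (\ref{gauss}). Choosing $A$ to be a matrix unit gives
\[
(Z_{lj}\partial_{ij}-Z_{ji}\partial_{jl})F=
\Big(\sum_{q\text{ left}}E^{(q)}_{il}-\sum_{q\text{ right}}E^{(q)}_{il}\Big)F .
\]
Apply $E^{(p)}_{li}$ and sum over $i$ and $l$. The result is
\[
N\hZ_p\hZ_p^\dagger-X_p=N+\sum_{q\ne p\text{ left}}(pq)-N\sum_{q\text{ right}}e_{pq},
\]
which together with (\ref{JM}) is the first identity in (\ref{gauss}).

The sum of all transpositions among the $Z$s is
$\kappa=\frac12Z_{il}Z_{i'j}\partial_{ij}\partial_{i'l}$. In the sector $R$ it equals the sum of
the contents of $R$. Direct differentiation gives $[\kappa,\hZ_p]=\hZ_pX_p$.

Finally, for a single slot,
\[
\big([Z,Y]_{ij}\big)^\dagger\,\Tr(\Phi Y)=N^{-2}(\partial_{il}\Phi_{jl}-\partial_{lj}\Phi_{li})
=N^{-1}\Psi_{ji},\qquad \Psi=(\hZ_{\rm right}-\hZ_{\rm left})^\dagger\Phi .
\]
Hence $D\,\Tr(\Phi Y)=\Tr([Z,Y]\Psi)=\Tr\big((\Psi Z-Z\Psi)Y\big)$. Since $D$ contains one
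derivative with respect to $Y$, the Leibniz rule gives (\ref{Dslots}).

\subsection{The Hop Off Amplitude}

The sector $R$ of $\mathcal B_1$ consists of the invariant endomorphisms of
$V_R\otimes\mathbb C^N$. By the Pieri rule it has one basis vector $|R;x\rangle$ for each addable
box with $x>-N$, and $X$ has eigenvalue $x$ on this vector. The operator $\hZ$ adds one box to
$R$. Since $[\kappa,\hZ]=\hZ X$, the box added when it acts on $|R;x\rangle$ is the box $x$. On
$\mathcal B_1$, equations (\ref{JM}) and (\ref{gauss}) read
\begin{equation}
\hZ^\dagger\hZ=1+X/N,\qquad \hZ\hZ^\dagger=1+X/N-e .
\label{onestring}
\end{equation}
In the sector $R$, $e$ projects onto the unit vector $u_R$ that is a positive multiple of
$\chi_R(Z)\,\mathbf 1$, where $\chi_R$ is the Schur polynomial. Write $u_x=\langle R;x|u_R\rangle$.

The vectors $\hZ|R-y;y\rangle$ are orthogonal, have squared norms $1+y/N$, and span the range of
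$\hZ$ in the sector $R$. By (\ref{onestring}), the eigenvalues of $X-Ne$ in this sector are
therefore the $y$, together with $-N$ if $R$ has fewer than $N$ rows. In either case,
\[
1+N\sum_x\frac{|u_x|^2}{t-x}=\frac{\det(t-X+Ne)}{\det(t-X)}=(t+N)\,G(t).
\]
Taking residues gives $|u_x|^2=(1+x/N)\mu_x$. We fix the phases of the basis by requiring $u_x>0$.

Equation (\ref{onestring}) also implies $X\hZ-\hZ X=Ne\hZ$. Its matrix elements give
\[
\langle R;x|\hZ|R-y;y\rangle=\frac{u_xC_y}{x-y},\qquad C_y=N\langle u_R|\hZ|R-y;y\rangle .
\]
From $G(y)=0$ and $G'(y)=-1/\nu_y$ we obtain $\sum_xu_x^2/(x-y)^2=(1+y/N)/\nu_y$. Comparing with
the norm of $\hZ|R-y;y\rangle$ gives $|C_y|^2=\nu_y$. Finally, $C_y$ is a positive multiple of
$\langle u_R|\hZ|u_{R-y}\rangle$, and hence of $\langle\chi_R,\Tr(Z)\,\chi_{R-y}\rangle$. This is
positive by the Pieri rule, which proves (\ref{hop}).

\section{Completeness of the Oscillator States}

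In this appendix we prove the lower bound needed for Result 3. We bound the number of excitations
in a low energy state, embed the state in a boson Fock space, and apply the min-max principle.
This strategy is familiar from rigorous work on Bogoliubov theory and spin waves \cite{LNSS,CGS}.
The estimates below are specific to the Cuntz chain.

At site $l$, let $Q_l$ project onto the states $|n)$ with $n\ge1$, and let $Q_l'$ project onto
those with $n\ge2$. The operator $\cN=\sum_lQ_l$ counts the excited sites. Let $\Pi_P$ project
onto $\cN\le P$. We have $\|B_l^\dagger v\|=\|Q_lv\|$ and $\|(B_l^\dagger)^2v\|=\|Q_l'v\|$. Since
$\|1+\bar z_lB_l^\dagger\|\le1+|z_l|$, equation (\ref{cB}) gives, for every vector $v$,
\begin{equation}
\|c_lv\|\ge(1-r)\|Q_lv\|,\qquad \|Q_lc_lv\|\ge(1-r)\|Q'_lv\| .
\label{site}
\end{equation}

Fix a constant $\mathcal E$, let $\psi$ be a unit vector, and put $\phi_l=c_l\psi$. We assume that
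\begin{equation}
M^2\langle\psi,(h-E_0)\psi\rangle=M^2\sum_{l=0}^L\|\phi_{l+1}-\phi_l\|^2\le\mathcal E .
\label{low}
\end{equation}
Below, $o(1)$ denotes a quantity that tends to zero as $M\to\infty$ at fixed $P$, uniformly over
such $\psi$.

\subsection{Bounds on the Number of Excitations}

Since $\phi_0=0$, (\ref{low}) and the Cauchy-Schwarz inequality give
$\|\phi_l\|^2\le\mathcal E/M$. By (\ref{site}),
\begin{equation}
\langle\psi,\cN\psi\rangle\le\frac{\mathcal E}{(1-r)^2}.
\label{few}
\end{equation}

Next we show that states with $n\ge2$ are negligible. Because $c_l|0)=0$, the operator $Q_lc_l$
commutes with $\cN$. Hence (\ref{site}) gives $(1-r)\|Q'_l\Pi_P\psi\|\le\|Q_l\Pi_P\phi_l\|$.
Divide the chain into at most $M/b+1$ blocks of at most $b$ consecutive sites. If $l_0$ is the
first site of the block containing $l$, then
\[
\|Q_l\Pi_P\phi_l\|^2\le2\|Q_l\Pi_P\phi_{l_0}\|^2+2\|\phi_l-\phi_{l_0}\|^2 .
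\]
Summed over one block, the first term is at most $2P\|\phi_{l_0}\|^2\le2P\mathcal E/M$. Summed
over the whole chain, the second term is at most $2b^2\mathcal E/M^2$, by (\ref{low}). Choosing
$b=\lceil\sqrt M\rceil$, we find
\begin{equation}
\sum_l\|Q'_l\Pi_P\psi\|^2=o(1).
\label{nodouble}
\end{equation}

\subsection{Comparison with Free Bosons}

Let $\beta(\sigma)$ be the annihilation operator on the Fock space over $L^2[0,1]$, so that
$\beta_i=\int f_i\beta\,d\sigma$. On this space $\Pi_P$ denotes the projector onto at most $P$
bosons. Let $I_l=(\sigma_{l-1},\sigma_l]$.

Define a partial isometry $U$ from the chain to the Fock space as follows. It annihilates every
basis state in which some site has $n\ge2$. It maps any other basis state to the state that has
one boson, with the constant wave function $\sqrt M$ on $I_l$, for each site $l$ in the state
$|1)$. By (\ref{few}) and (\ref{nodouble}),
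\begin{equation}
\|\Pi_PU\psi\|^2\ge1-\frac{\mathcal E}{(1-r)^2P}-o(1).
\label{normkept}
\end{equation}

Let $d_l=|0)(1|$ at site $l$. Then $\beta(\sigma)U=\sqrt M\,Ud_l$ for $\sigma\in I_l$ with
$l\le L$, and $\beta(\sigma)U=0$ on $I_M$. By (\ref{cB}), the operator $c_l/q_l-d_l$ annihilates
$|0)$ and $|1)$. It is bounded uniformly in $l$ and $M$, and it changes $\cN$ by at most one. Thus
(\ref{nodouble}) implies
\begin{equation}
\sum_l\|\Pi_{P-1}U(c_l/q_l-d_l)\psi\|^2\le C\sum_l\|Q_l'\Pi_P\psi\|^2=o(1).
\label{replace}
\end{equation}

Let $\Gamma(\sigma)$ be the piecewise linear function, with values in the Fock space, that has
$\Gamma(\sigma_l)=\sqrt M\,U\phi_l$. It vanishes at both ends. Expand it as
$\Gamma=\sum_i\Gamma_ig_i$, where $\Gamma_i=\int f_i\,\Gamma/q\;d\sigma$. Then
\begin{equation}
\sum_i\omega_i\|\Gamma_i\|^2=\int_0^1\|\partial_\sigma\Gamma\|^2d\sigma
\le M^2\langle\psi,(h-E_0)\psi\rangle .
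\label{dirichlet}
\end{equation}
By (\ref{low}), replacing $\Gamma/q$ on each $I_l$ by its value at $\sigma_l$ changes it by
$O(1/M)$ in $L^2$. Combining this with (\ref{replace}) and Parseval's identity gives
\[
\sum_i\|\Pi_{P-1}(\beta_iU\psi-\Gamma_i)\|^2
=\int_0^1\big\|\Pi_{P-1}\big(\beta(\sigma)U\psi-\Gamma(\sigma)/q(\sigma)\big)\big\|^2d\sigma
=o(1).
\]
Now $\Pi_{P-1}\beta_i=\beta_i\Pi_P$. For any fixed $\Omega>0$, (\ref{dirichlet}) therefore yields
\[
\sum_i\min(\omega_i,\Omega)\,\|\beta_i\Pi_PU\psi\|^2\le M^2\langle\psi,(h-E_0)\psi\rangle+o(1).
\]
In the occupation number basis it is clear that
$\sum_i\min(\omega_i,\Omega)\beta_i^\dagger\beta_i\ge\min(H_0,\Omega)$. Hence
\begin{equation}
\langle\Pi_PU\psi,\min(H_0,\Omega)\,\Pi_PU\psi\rangle\le M^2\langle\psi,(h-E_0)\psi\rangle+o(1).
\label{compare}
\end{equation}

\subsection{The Lower Bound}

Fix $j\ge1$ and take $\mathcal E=\Omega_j+1$. By (\ref{upper}), for large $M$ every unit vector in
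the span of the lowest $j+1$ eigenvectors of $h$ obeys (\ref{low}). Choose such a vector $\psi$
with $U\psi$ orthogonal to the $j$ lowest occupation number eigenstates of $H_0$. These states
have definite boson number, so $\Pi_PU\psi$ is also orthogonal to them. On their orthogonal
complement, $\min(H_0,\Omega_j)=\Omega_j$. Equations (\ref{normkept}) and (\ref{compare}), with
$\Omega=\Omega_j$, now give
\[
\Omega_j\Big(1-\frac{\mathcal E}{(1-r)^2P}\Big)\le M^2(E_j-E_0)+o(1).
\]
Letting $M\to\infty$ and then $P\to\infty$, we obtain $\liminf M^2(E_j-E_0)\ge\Omega_j$. This
completes the proof of Result 3.

\end{document}
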